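\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\SINR}{\mathrm{SINR}}
\newcommand{\dof}{\mathrm{dof}_{\mathrm{total}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bA}{\mathbf{A}}

\begin{document}

\title{One Virtual User Yields the Degrees-of-Freedom of Opportunistic Interference Mitigation in Multi-cell Uplink Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the user scaling law for opportunistic interference mitigation (OIM) in $K$-cell uplink networks with $M$ antennas per base station. The law, due to Jung, Park, and Shin, states that scheduling the $S\le M$ least interfering of the $N$ users in each cell achieves $KS$ degrees-of-freedom (DoFs) if $N$ grows faster than $\SNR^{(K-1)S}$. Earlier proofs estimate the distribution function of the interference leakage and then analyze its order statistics. We do neither. One virtual user is added to a cell, and by symmetry it is among the best $S$ with probability $S/(N+1)$. Attenuating its cross-channels down to the noise level multiplies this probability by at most $\SNR^{(K-1)S}$, and the law follows. A short proof of the DoF upper bound, the DoFs under slower user scaling, and an extension to multi-antenna users are also given.
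\end{abstract}

\begin{IEEEkeywords}
Cellular network, degrees-of-freedom (DoFs), exchangeability, opportunistic interference alignment (OIA), opportunistic interference mitigation (OIM), opportunistic interference nulling (OIN), uplink, user scaling law.
\end{IEEEkeywords}

\section{Introduction}

At high signal-to-noise ratio (SNR), the throughput of a cellular uplink is limited by interference from other cells. Interference alignment addresses this limit by steering unwanted signals into a common subspace~\cite{MMK,CJ}, and it was brought to cellular networks in~\cite{SuhTse}. Such constructions typically call for extensive channel knowledge or long symbol extensions.

A large population of users offers another resource. Multi-user diversity was first used to find users with strong desired channels~\cite{Knopp,VTL,SH}. Jung, Park, and Shin~\cite{JPSconf,JPS} used it to find users who cause little interference. In their \emph{opportunistic interference mitigation (OIM)} protocol, each of $K$ base stations (BSs) schedules the $S$ of its $N$ users who leak the least power into the signal spaces of the other BSs. Their main theorem~\cite[Theorem~1]{JPS} states that OIM achieves $KS$ degrees-of-freedom (DoFs) if $N=\omega(\SNR^{(K-1)S})$.

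We know of two approaches to scaling laws of this kind. The first estimates the cumulative distribution function (cdf) of the leakage near zero and then bounds the probability that too few users fall below a threshold. It is taken in~\cite{JPS} and in the extensions to multi-antenna users~\cite{YangMIMO}, limited feedback~\cite{YangCB}, and the downlink~\cite{YangDL}. The second, developed for downlink models, bounds the average rate loss through the mean of the selected user's metric~\cite{LeeChoi,LCR,Xu}. Both require a quantitative study of the distribution of the metric.

In this paper, we prove the theorem of~\cite{JPS}, for the same protocol and under the same condition, by comparing the scheduled users with a single \emph{virtual user}. If the virtual user is statistically identical to the real ones, it beats the worst scheduled user with probability $S/(N+1)$. If its cross-channel powers are divided by SNR, its interference is at the noise level, while the density of its $(K-1)S$ leaking coefficients grows by a factor of at most $\SNR^{(K-1)S}$. For $N=\omega(\SNR^{(K-1)S})$, even this favored user therefore rarely beats a scheduled user. Hence the scheduled users do not interfere above the noise level either.

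The ingredients are classical. The uniform rank of an additional sample underlies distribution-free tolerance limits~\cite{Wilks} and conformal prediction, where it has also been combined with likelihood ratios~\cite{TBCR}. Our contribution is to show that it replaces the distributional analysis in the user scaling law. The model, the protocol, and the bound (\ref{eq:sinr}) below are from~\cite{JPS}.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:ach} recalls the protocol and contains the entire proof of the main theorem, which uses nothing from later sections. Section~\ref{sec:upper} treats the upper bound. Section~\ref{sec:disc} gives two further uses of the argument and compares it with earlier proofs, and Section~\ref{sec:concl} concludes.

We write $(\cdot)^H$ for the conjugate transpose, $\|\cdot\|$ for the Euclidean norm, and $f=\omega(g)$ for $g/f\to0$. A vector or matrix is \emph{standard Gaussian} if its entries are independent and identically distributed (i.i.d.) $\mathcal{CN}(0,1)$. An event holds \emph{with high probability (whp)} if its probability tends to one as $\SNR\to\infty$, with $K$, $M$, and $S$ fixed.

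\section{System and Channel Models}\label{sec:model}

The network has $K\ge2$ cells, each containing one BS with $M$ antennas and $N$ single-antenna users. The channel from user $j$ of cell $k$ to BS $i$ is $\bh_{i,j}^{(k)}\in\mathbb{C}^M$. We call it a \emph{home channel} if $i=k$ and a \emph{cross-channel} otherwise. These vectors are independent and standard Gaussian, and they are redrawn independently in each fading block. BS $i$ observes
\begin{equation}
\by_i=\sum_{k=1}^K\sum_{j=1}^N\bh_{i,j}^{(k)}x_j^{(k)}+\bz_i
\end{equation}
and decodes the messages of its own cell. The noise entries are i.i.d.\ $\mathcal{CN}(0,N_0)$, each input $x_j^{(k)}$ has average power at most $P$, and $\SNR=P/N_0$.

Let $R_{\mathrm{sum}}$ be the sum-rate in a block. We say that $\dof\ge d$ is achievable whp if, for every $\epsilon>0$,
\[
R_{\mathrm{sum}}\ge(1-\epsilon)\,d\log\SNR\quad\text{whp}.
\]
Rates are nonnegative, so this also gives the ergodic statement $\liminf_{\SNR\to\infty}\E[R_{\mathrm{sum}}]/\log\SNR\ge d$.

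\section{Achievability Result}\label{sec:ach}

\subsection{OIM in $K$-cell Uplink Networks}

Fix $S\in\{1,\dots,M\}$, let $N\ge S$, and put
\[
D=(K-1)S.
\]
Independently of the channels, BS $i$ sets aside an interference subspace of dimension $M-S$. Let the columns of $\bU_i\in\mathbb{C}^{M\times S}$ be an orthonormal basis of its orthogonal complement. The case $S=M$ is opportunistic interference nulling (OIN), and the case $S<M$ is opportunistic interference alignment (OIA). We treat them together. We condition on $\bU_1,\dots,\bU_K$ throughout, and no bound will depend on their values.

\subsubsection{Scheduling}
For user $j$ of cell $k$, stack the $K-1$ vectors $\bU_i^H\bh_{i,j}^{(k)}$, $i\ne k$, into $\bw_j^{(k)}\in\mathbb{C}^D$. Since each $\bU_i$ has orthonormal columns, the vectors $\bw_j^{(k)}$ are independent and standard Gaussian. The scheduling metric of the user is its total leakage $\|\bw_j^{(k)}\|^2$. BS $k$ selects the users $\pi_k(1),\dots,\pi_k(S)$ with the $S$ smallest metrics. They send independent Gaussian codewords with power $P$, and all other users are silent.

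\subsubsection{Detection}
BS $i$ forms the $S\times S$ matrix
\[
\bA_i=\bU_i^H\big[\bh_{i,\pi_i(1)}^{(i)}\ \cdots\ \bh_{i,\pi_i(S)}^{(i)}\big]
\]
and applies the zero-forcing (ZF) filter $\bA_i^{-1}\bU_i^H$.\footnote{This filter nulls the interference subspace as well as the other home streams, as the text of~\cite{JPS} prescribes and its SINR bound requires. The formula displayed for $S<M$ in the arXiv version of~\cite{JPS} omits the interference directions. The form used here is written out in~\cite{YangMIMO}.} Let $\bg_{i,m}^H$ be the $m$-th row of $\bA_i^{-1}$. Stream $m$ has rate $R_{i,m}=\log(1+\SINR_{i,m})$, where the signal-to-interference-and-noise ratio (SINR) satisfies
\begin{align}
\SINR_{i,m}&=\frac{\SNR}{\|\bg_{i,m}\|^2+\SNR\sum_{k\ne i}\sum_{j=1}^S\big|\bg_{i,m}^H\bU_i^H\bh_{i,\pi_k(j)}^{(k)}\big|^2}\label{eq:exact}\\
&\ge\frac{\SNR}{\|\bg_{i,m}\|^2\,(1+\SNR\cdot L_i)}\label{eq:sinr}
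\end{align}
by the Cauchy--Schwarz inequality. Here
\begin{equation}\label{eq:L}
L_i=\sum_{k\ne i}\sum_{j=1}^S\big\|\bU_i^H\bh_{i,\pi_k(j)}^{(k)}\big\|^2
\end{equation}
is the leakage received by BS $i$.

\subsection{Analysis of Achievable DoFs}

The virtual user enters through the following lemma. It is a device of the proof and plays no part in the protocol.

\begin{lemma}\label{lem:virtual}
Let $\bw_1,\dots,\bw_N\in\mathbb{C}^D$ be independent and standard Gaussian, and let $\Lambda$ be the $S$-th smallest of their squared norms. For all $t>0$ and $\rho\ge1$,
\[
\Pr\{\rho\Lambda>t\}\le\frac{S\rho^D}{c\,(N+1)},
\]
where $c>0$ depends only on $D$ and $t$.
\end{lemma}

\begin{IEEEproof}
Add one more independent standard Gaussian vector $\bw_0$. The $N+1$ norms are i.i.d.\ and almost surely distinct, so all ranks are equally likely for $\bw_0$. Thus
\begin{equation}\label{eq:rank}
\Pr\{\|\bw_0\|^2<\Lambda\}=\frac{S}{N+1}.
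\end{equation}
The density $\rho^D\pi^{-D}e^{-\rho\|\bw\|^2}$ of $\bw_0/\sqrt{\rho}$ is everywhere at most $\rho^D$ times the density $\pi^{-D}e^{-\|\bw\|^2}$ of $\bw_0$. Since $\bw_0$ is independent of $\Lambda$, it follows that
\begin{equation}\label{eq:tilt}
\Pr\{\|\bw_0\|^2\le t\}\,\Pr\{\rho\Lambda>t\}
\le\Pr\{\|\bw_0/\sqrt{\rho}\|^2<\Lambda\}
\le\rho^D\frac{S}{N+1}.
\end{equation}
Take $c=\Pr\{\|\bw_0\|^2\le t\}>0$.
\end{IEEEproof}

We can now prove the main theorem of~\cite{JPS}. The statement below includes the interference bound that is obtained in the course of the original proof.

\begin{theorem}\label{thm:main}
Let $S\in\{1,\dots,M\}$ and $N=\omega(\SNR^{(K-1)S})$. Under OIM, for every $\epsilon>0$, whp
\[
\SNR\cdot L_i\le\epsilon\quad\text{and}\quad R_{i,m}\ge(1-\epsilon)\log\SNR\qquad\text{for all $i$ and $m$}.
\]
In particular, $\dof\ge KS$ is achievable whp.
\end{theorem}

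\begin{IEEEproof}
Apply Lemma~\ref{lem:virtual} in each of the $K$ cells, with $\rho=\SNR$ and $t=\epsilon/D$. Since $\SNR^D/N\to0$, whp every selected user has metric at most $\epsilon/(D\cdot\SNR)$. Each of the $D$ terms in (\ref{eq:L}) is at most the metric of a selected user. Hence whp $\SNR\cdot L_i\le\epsilon$ for all $i$.

The selection depends only on the cross-channels, which are independent of the home channels. So $\bA_i$ is a standard Gaussian $S\times S$ matrix for every $N$, and it is almost surely invertible. Each $\|\bg_{i,m}\|^2$ is therefore a finite random variable whose distribution depends on neither $N$ nor $\SNR$. Hence whp all $KS$ of them are at most $\SNR^{\epsilon}/(1+\epsilon)$.

When both events occur, (\ref{eq:sinr}) gives $\SINR_{i,m}\ge\SNR^{1-\epsilon}$ for all $KS$ streams.
\end{IEEEproof}

\begin{remark}
The two sides of the scaling condition have separate origins. The factor $N$ comes from the symmetry among users in (\ref{eq:rank}). The factor $\SNR^{(K-1)S}$ is the Jacobian in (\ref{eq:tilt}) of rescaling $(K-1)S$ complex coefficients by $\sqrt{\SNR}$.
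\end{remark}

\section{Upper Bound for DoFs}\label{sec:upper}

To assess the optimality of OIN, Theorem~\ref{thm:main} is paired in~\cite{JPS} with the following converse. We include it so that both theorems of that paper are proved here.

\begin{theorem}[{\cite[Theorem 2]{JPS}}]\label{thm:upper}
For fixed $N$, every achievable ergodic sum-rate is at most
\[
\frac{KNM}{N+1}\log\SNR+O(1).
\]
That is, $\dof\le KNM/(N+1)$.
\end{theorem}

Appendix~\ref{app:upper} gives a short proof.

\begin{remark}\label{rem:opt}
As $N\to\infty$, the bound increases to $KM$, the value attained by OIN. This is the comparison made in~\cite{JPS}. The $O(1)$ term depends on $N$, however, because a cell may radiate total power $NP$. So Theorem~\ref{thm:upper} does not itself cover an $N$ that grows with SNR. Appendix~\ref{app:upper} also shows that $KM$ remains an upper bound if $N$ grows polynomially in SNR and each cell uses total power $O(P)$, as OIN does.
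\end{remark}

\section{Discussions}\label{sec:disc}

We first apply Lemma~\ref{lem:virtual} with a smaller $\rho$ and in a smaller dimension. We then compare the proof with its predecessors.

\subsection{Slower User Scaling}

Taking $\rho<\SNR$ shows what OIM achieves with fewer users, and the resulting exponent is exact.

\begin{proposition}\label{prop:exact}
If $\log N/\log\SNR\to a\in[0,\infty)$, then under OIM,
\[
\frac{R_{\mathrm{sum}}}{\log\SNR}\to KS\min\Big\{1,\frac{a}{(K-1)S}\Big\}\quad\text{in probability}.
\]
\end{proposition}

See Appendix~\ref{app:exact} for the proof. Linear trade-offs of this form are known for downlink models~\cite{LeeChoi,LCR}, and the necessity of a user scaling condition for OIM was stated in~\cite{JPSconf}.

\subsection{Extension to Multi-antenna Users}

Suppose that each user has $T\le D$ antennas and that all channel matrices are independent and standard Gaussian. The stacked vector of a user becomes a standard Gaussian matrix $\mathbf{W}\in\mathbb{C}^{D\times T}$. In the scheme of~\cite{YangMIMO}, the user transmits along a unit vector $\mathbf{v}$ that minimizes $\|\mathbf{W}\mathbf{v}\|^2$ and reports the minimum as its metric. By~\cite[Theorem~2]{YangMIMO}, $KS$ DoFs are achievable whp if $N=\omega(\SNR^{D-T+1})$. That result rests on an expansion of the cdf of the smallest squared singular value of $\mathbf{W}$. We can recover it without the expansion.

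Let $\bw$ be the component of the last column of $\mathbf{W}$ orthogonal to the other columns, a familiar quantity in random matrix theory~\cite{RV}. Then $\bw=\mathbf{W}\mathbf{u}$ for some $\mathbf{u}$ with last entry $1$, so the metric is at most $\|\bw\|^2/\|\mathbf{u}\|^2\le\|\bw\|^2$. Given the other columns, $\bw$ is standard Gaussian in a space of dimension $D-T+1$. Lemma~\ref{lem:virtual} in that dimension therefore bounds the $S$-th smallest metric in each cell. Since $\mathbf{v}$ depends only on the cross-channels, the home channels after beamforming are still standard Gaussian and independent of the selection. The proof of Theorem~\ref{thm:main} now applies under the condition $\SNR^{D-T+1}/N\to0$.

\subsection{Comparison with the Existing Proofs}

Starting from (\ref{eq:sinr}), the proof in~\cite{JPS} takes five steps:
\begin{enumerate}
\item it writes the cdf of the metric as an incomplete Gamma function;
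\item it bounds that function from both sides by series expansions;
\item it factors the success probability over the cells;
\item it expands the law of the $S$-th smallest metric as a binomial sum;
\item it finds the limit of each term of the sum.
\end{enumerate}
Here (\ref{eq:rank}), (\ref{eq:tilt}), and a union bound replace all five. The only value of the cdf that appears is the constant $c$, and we use only that it is positive. The second paragraph of the proof of Theorem~\ref{thm:main} controls the noise enhancement of the ZF filter, which~\cite{JPS} also needs but leaves implicit.

The rate-loss approach of~\cite{LeeChoi} concerns a different model, with one scheduled user per cell. It avoids the binomial sum but relies on a distortion bound for random quantization on the Grassmann manifold. Its threshold variant~\cite{Xu} works with the cdf of the metric explicitly. The present proof imports no such result and is the same for every $S$.

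The binomial formula does give a finer rate of convergence. It shows that the probability of excess interference decays exponentially in $N/\SNR^D$, whereas our bound is inversely proportional to this ratio. The theorem of~\cite{JPS} asserts no rate, so its strength is unaffected.

\section{Conclusion}\label{sec:concl}

The user scaling law of OIM was derived from two facts: an additional user has a uniformly distributed rank, and attenuating its cross-channels raises their density by at most a Jacobian factor. This gives $KS$ DoFs under $N=\omega(\SNR^{(K-1)S})$ for OIN and OIA at once. The same inequality gives the correct exponent under slower user scaling and the known scaling law for multi-antenna users.

\appendices

\section{Proof of Theorem~\ref{thm:upper} and Remark~\ref{rem:opt}}\label{app:upper}

As in~\cite{JPS}, which follows~\cite{CJ,JF}, we bound the rate of one cell plus one outside user. In place of the noise reduction used there, we use the standard device of revealing one receiver's output to the other. Consider reliable codes of length $n$, and allow every node to know all channels.

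\emph{A single-receiver bound.} Take any set of users with total average power at most $Q$. Let $W_*$ denote their messages, and let $\mathcal{C}$ consist of all other messages and all channels. At time $\tau$, let $G_\tau$ be the largest squared norm of their channels to BS $i$, and let $q_\tau$ be their total power given $\mathcal{C}$. Their inputs are independent given $\mathcal{C}$, so their combined signal at BS $i$ has a conditional covariance matrix of trace at most $G_\tau q_\tau$. The Gaussian maximum-entropy bound~\cite{CT} gives
\begin{align}
I(W_*;\by_i^n\mid\mathcal{C})
&\le M\sum_{\tau=1}^n\E\log(1+G_\tau q_\tau/N_0)\nonumber\\
&\le nM\big[\log(1+Q/N_0)+\log(1+\E G_1)\big],\label{eq:mac}
\end{align}
where the second line uses $1+xy\le(1+x)(1+y)$ and Jensen's inequality.

\emph{One cell and one outside user.} Let $W$ denote the messages of cell $i$, with total rate $R^{(i)}$. Let $V$ be the message of user $j$ in a cell $k\ne i$, with rate $R_j^{(k)}$. Take $W_*=(W,V)$. By Fano's inequality and the chain rule,
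\begin{align}
n\big(R^{(i)}+R_j^{(k)}\big)
&\le I(W;\by_i^n\mid\mathcal{C})+I(V;\by_i^n,\by_k^n\mid W,\mathcal{C})+o(n)\nonumber\\
&=I(W,V;\by_i^n\mid\mathcal{C})+I(V;\by_k^n\mid\by_i^n,W,\mathcal{C})+o(n).\label{eq:fano}
\end{align}
By (\ref{eq:mac}) with $Q=(N+1)P$, the first term of (\ref{eq:fano}) is at most $n(M\log\SNR+O(1))$.

For the second term, subtract the signals determined by $W$ and $\mathcal{C}$. At each time the two outputs reduce to $\mathbf{a}x+\bz_i$ and $\mathbf{b}x+\bz_k$, where $\mathbf{a}=\bh_{i,j}^{(k)}$, $\mathbf{b}=\bh_{k,j}^{(k)}$, and $x=x_j^{(k)}$. Subtracting $\mathbf{b}\mathbf{a}^H/\|\mathbf{a}\|^2$ times the first output from the second leaves
\[
\bz_k-\mathbf{b}\mathbf{a}^H\bz_i/\|\mathbf{a}\|^2.
\]
Given the channels, this vector is Gaussian, and its covariance has determinant $N_0^M(1+\|\mathbf{b}\|^2/\|\mathbf{a}\|^2)$. Conditioning does not increase entropy, and only $\bz_k^n$ remains unknown in $\by_k^n$ once $V$ is also given. Hence
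\[
I(V;\by_k^n\mid\by_i^n,W,\mathcal{C})\le n\,\E\log\big(1+\|\mathbf{b}\|^2/\|\mathbf{a}\|^2\big).
\]
This expectation is finite and does not depend on SNR. Thus $R^{(i)}+R_j^{(k)}\le M\log\SNR+O(1)$. Let $k$ be the cyclic successor of $i$, average over $j$, and sum over $i$. This yields
\[
\Big(1+\frac1N\Big)\sum_{i=1}^KR^{(i)}\le KM\log\SNR+O(1),
\]
which is Theorem~\ref{thm:upper}.

\emph{Growing $N$.} For Remark~\ref{rem:opt}, apply Fano's inequality and (\ref{eq:mac}) to the $N$ users of cell $i$, with $Q=O(P)$. For a standard Gaussian $\bh\in\mathbb{C}^M$, Jensen's inequality gives $e^{\E G_1/2}\le N\,\E e^{\|\bh\|^2/2}=2^MN$. If $N$ is polynomial in SNR, then $\E G_1=O(\log\SNR)$. So $R^{(i)}\le M\log\SNR+O(\log\log\SNR)$ for each of the $K$ cells.

\section{Proof of Proposition~\ref{prop:exact}}\label{app:exact}

Fix $i$, $m$, and $\epsilon>0$, and put $\beta=\min\{1,a/D\}$. It suffices to show that $R_{i,m}/\log\SNR\to\beta$ in probability. Recall that the distribution of $\bg_{i,m}$ depends on neither $N$ nor SNR.

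\emph{Lower bound.} This is trivial if $\beta=0$. Otherwise, let $0<b<\beta$ and $\rho=\SNR^b$. Then $\rho^D/N\to0$, so Lemma~\ref{lem:virtual} with $t=1/D$ gives $L_i\le1/\rho$ whp. Since $\rho\le\SNR$, (\ref{eq:sinr}) then gives $\SINR_{i,m}\ge\rho/(2\|\bg_{i,m}\|^2)$. Thus $R_{i,m}\ge(b-\epsilon)\log\SNR$ whp.

\emph{Upper bound.} Keeping only the noise term in the denominator of (\ref{eq:exact}) shows that $R_{i,m}\le(1+\epsilon)\log\SNR$ whp.

Next, fix $k\ne i$ and let $\bw=\bw_{\pi_k(1)}^{(k)}$. Let $\boldsymbol{\theta}\in\mathbb{C}^S$ be the block of $\bw/\|\bw\|$ that belongs to BS $i$. Keeping only this user's term in (\ref{eq:exact}) gives
\[
\SINR_{i,m}\le\frac{1}{\|\bw\|^2\,Y},\qquad Y=|\bg_{i,m}^H\boldsymbol{\theta}|^2.
\]
The selection depends only on norms, so $\bw/\|\bw\|$ is uniform on the unit sphere. It is independent of $\bg_{i,m}$, which involves only the users of cell $i$. Hence $Y$ is almost surely positive and has a fixed distribution.

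A $\mathcal{CN}(0,1)$ variable has squared modulus at most $t$ with probability $1-e^{-t}\le t$. A union bound over the users of cell $k$ therefore gives $\Pr\{\|\bw\|^2\le t\}\le Nt^D$. For $t=\SNR^{-b}$ with any $b>a/D$, this tends to zero. Thus $R_{i,m}\le(b+\epsilon)\log\SNR$ whp, and the proposition follows.

\begin{thebibliography}{99}

\bibitem{MMK} M. A. Maddah-Ali, A. S. Motahari, and A. K. Khandani, ``Communication over MIMO X channels: Interference alignment, decomposition, and performance analysis,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

\bibitem{SuhTse} C. Suh and D. Tse, ``Interference alignment for cellular networks,'' in \emph{Proc. Allerton Conf. Commun., Control, Comput.}, 2008.

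\bibitem{Knopp} R. Knopp and P. Humblet, ``Information capacity and power control in single-cell multiuser communications,'' in \emph{Proc. IEEE Int. Conf. Commun.}, 1995.

\bibitem{VTL} P. Viswanath, D. N. C. Tse, and R. Laroia, ``Opportunistic beamforming using dumb antennas,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~6, 2002.

\bibitem{SH} M. Sharif and B. Hassibi, ``On the capacity of MIMO broadcast channels with partial side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~2, 2005.

\bibitem{JPSconf} B. C. Jung, D. Park, and W.-Y. Shin, ``A study on the optimal degree-of-freedoms of cellular networks: Opportunistic interference mitigation,'' in \emph{Proc. Asilomar Conf. Signals, Syst., Comput.}, 2010.

\bibitem{JPS} B. C. Jung, D. Park, and W.-Y. Shin, ``Opportunistic interference mitigation achieves optimal degrees-of-freedom in wireless multi-cell uplink networks,'' \emph{IEEE Trans. Commun.}, vol.~60, no.~7, 2012. arXiv:1006.2380.

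\bibitem{YangMIMO} H. J. Yang, W.-Y. Shin, B. C. Jung, and A. Paulraj, ``Opportunistic interference alignment for MIMO interfering multiple-access channels,'' \emph{IEEE Trans. Wireless Commun.}, vol.~12, no.~5, 2013. arXiv:1302.5280.

\bibitem{YangCB} H. J. Yang, B. C. Jung, W.-Y. Shin, and A. Paulraj, ``Codebook-based opportunistic interference alignment,'' arXiv:1310.2028, 2013.

\bibitem{YangDL} H. J. Yang, W.-Y. Shin, B. C. Jung, C. Suh, and A. Paulraj, ``Opportunistic downlink interference alignment,'' arXiv:1312.7198, 2013.

\bibitem{LeeChoi} J. H. Lee and W. Choi, ``On the achievable DoF and user scaling law of opportunistic interference alignment in 3-transmitter MIMO interference channels,'' arXiv:1109.6541, 2011.

\bibitem{LCR} J. H. Lee, W. Choi, and B. D. Rao, ``Multiuser diversity in interfering broadcast channels: Achievable degrees of freedom and user scaling law,'' arXiv:1111.1051, 2011.

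\bibitem{Xu} Z. Xu, M. Gan, and T. Zemen, ``On the degrees of freedom for opportunistic interference alignment with 1-bit feedback: The 3 cell case,'' arXiv:1501.04312, 2015.

\bibitem{Wilks} S. S. Wilks, ``Determination of sample sizes for setting tolerance limits,'' \emph{Ann. Math. Statist.}, vol.~12, no.~1, 1941.

\bibitem{TBCR} R. J. Tibshirani, R. F. Barber, E. J. Cand\`es, and A. Ramdas, ``Conformal prediction under covariate shift,'' in \emph{Proc. NeurIPS}, 2019. arXiv:1904.06019.

\bibitem{RV} M. Rudelson and R. Vershynin, ``Smallest singular value of a random rectangular matrix,'' \emph{Comm. Pure Appl. Math.}, vol.~62, no.~12, 2009.

\bibitem{JF} S. A. Jafar and M. J. Fakhereddin, ``Degrees of freedom for the MIMO interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~7, 2007.

\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}. New York: Wiley, 1991.

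\end{thebibliography}

\end{document}
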